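\documentclass[amsmath,amssymb,aps,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sst}{\sigma_\star}

\begin{document}

\title{Exact Travelling Waves in Higher Order Rock-Paper-Scissors and All Odd Cyclic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
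We find every periodic travelling wave of the higher order spatial rock-paper-scissors model of Griffin, Feng and Wu. The waves are elliptic functions and share a single speed. Up to translation and reflection, there is exactly one for each wavelength above an explicit threshold and none otherwise. The Hopf bifurcation previously used to detect them is therefore completely degenerate. The construction extends to every odd number $N$ of strategies. The interaction tensor has a unique completion that conserves the population, and with it every orbit of the integrable zero-sum replicator is an exact wave profile. Thus, waves with $N\geq5$ do not require a declining population. On an explicit parameter range, we prove that there are no other waves in which all strategies persist. Finally, we prove both conjectures of Griffin, Feng and Wu, obtaining periodic profiles on every ring above a critical length.
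\end{abstract}

\maketitle

\section{Introduction}
Cyclic games under the replicator dynamic are standard models of intransitive competition \cite{HS98}. They are also familiar in mathematical physics, since the zero-sum game on an odd cyclic tournament is the integrable system of Itoh and Bogoyavlensky \cite{I87,B88}, a form of the dressing chain of Veselov and Shabat \cite{VS93}. We show that this conservative system also generates the travelling waves of a dissipative spatial model.

Diffusion was added to the replicator by Vickers \cite{V89}, and a finite population version was derived by Griffin, Mummah and deForest \cite{GMD21}, building on Durrett and Levin \cite{DL94}. In \cite{GMD21}, a Hopf bifurcation produces waves in biased rock-paper-scissors (RPS), but only when the population declines. Griffin, Feng and Wu \cite{GFW24} removed the decline by using the higher order interactions of \cite{GW23}. Their proof gives small amplitude waves for three strategies. They conjectured that waves exist in all odd cyclic games, with and without higher order terms, and suggested that a constant population is compatible with waves only when $N=3$.

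More recently, Visomirski and Griffin \cite{VG26} found Hopf bifurcations in a different family of games, the biased Volterra lattices, with five and six strategies. Their examples include growing populations, and they pose a further existence conjecture. In the related May-Leonard models, large waves have been studied through heteroclinic bifurcations and numerical continuation \cite{PR17,PR19,GP22}. The existence proofs in \cite{GMD21,GFW24,VG26} are local. They do not determine which wavelengths and speeds occur, or how many waves there are.

In this paper, we answer these questions completely for three strategies. For every odd $N$, we construct exact waves of all amplitudes in a constant population and give conditions under which there are no others. We also prove the two conjectures of \cite{GFW24} and the existence of the waves conjectured in \cite{VG26}.

Our exact solutions come from a reduction of order. This device is classical for scalar fronts \cite{HR75}, and exact fronts and elliptic solutions are known for two-species competition systems with special coefficients \cite{RM00,KZ15}. To our knowledge, neither the reduction for cyclic games nor the resulting classification has appeared before.

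The paper proceeds as follows. Section~\ref{sec:Background} fixes notation and Section~\ref{sec:HO} constructs the interaction tensor. Exact waves are given in Section~\ref{sec:Exact} and classified in Section~\ref{sec:Unique}. The conjectures are proved in Section~\ref{sec:General}, and Section~\ref{sec:Conclusion} concludes. Three computations are deferred to appendices.

\section{Background}\label{sec:Background}
Let $\Delta$ be the unit simplex in $\mathbb{R}^N$, with centre $\bu^\star=\one/N$. Indices are taken modulo $N$, the symbol $\circ$ denotes the entrywise product, and $|\cdot|$ is the Euclidean norm. Given polynomial fitness functions $f_i$, put $\bar f=\sum_iu_if_i$ and $F_i=u_i(f_i-\bar f)$. With $D>0$, the infinite population spatial replicator is
\begin{equation}
\partial_t\bu=\bF(\bu)+D\,\partial_{xx}\bu,
\label{eqn:Infinite}
\end{equation}
and the finite population spatial replicator, with total population $M$, is
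\begin{equation}
\partial_t\bu=\bF(\bu)+\frac{2D}{M}\,\partial_xM\,\partial_x\bu+D\,\partial_{xx}\bu,\qquad
\partial_tM=\bar fM+D\,\partial_{xx}M.
\label{eqn:Finite}
\end{equation}

A \emph{wave} of speed $c$ is a solution $\bu=\bU(x+ct)$ of Eq.~\eqref{eqn:Infinite} with non-constant profile $\bU:\mathbb{R}\to\Delta$. That is,
\begin{equation}
c\,\bU'=\bF(\bU)+D\,\bU''.
\label{eqn:Wave}
\end{equation}
Reflection in $x$ changes the sign of $c$. A wave is \emph{persistent} if $\inf U_i>0$ for all $i$.

Each $U_i$ is a non-negative solution of a linear homogeneous second order equation, so it is either positive or identically zero. Also, $\bU'$ is bounded. Indeed, each $U_i'$ has modulus at most $1$ somewhere in every unit interval, and Gronwall's inequality applies to Eq.~\eqref{eqn:Wave}. Hence the closure $\Omega$ of the orbit $(\bU,\bU')$ is compact and invariant. We exclude waves with the following form of the invariance principle.

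\begin{lemma}\label{lem:LaSalle}
Let $\bU:\mathbb{R}\to\Delta$ solve Eq.~\eqref{eqn:Wave}. Suppose that $\mathcal{L}$ is continuous on $\Omega$ and non-decreasing along solutions in $\Omega$. If $\mathcal{L}$ is constant along no solution in $\Omega$ other than $\bu^\star$, then $\bU\equiv\bu^\star$.
\end{lemma}
\begin{proof}
The function $\mathcal{L}$ is constant on the forward limit set and on the backward limit set. Both are non-empty and invariant, so both equal $\{(\bu^\star,\mathbf{0})\}$. Thus $\mathcal{L}$ has the same limit at both ends of the orbit, and is constant along it.
\end{proof}

Unless stated otherwise, $N\geq3$ is odd. The unbiased cyclic game has the skew-symmetric circulant matrix $\bS$ with $S_{ii}=0$ and $S_{i,i+r}=(-1)^r$ for $1\leq r\leq N-1$. Strategy $i$ beats $j$ when $S_{ij}=1$. The biased matrix of \cite{GFW24}, in which a win pays $1+a$ with $a>-2$, is
\begin{equation}
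\mathbf{A}_N=\left(1+\tfrac a2\right)\bS+\tfrac a2\left(\one\one^T-\mathbf{I}\right).
\label{eqn:Biased}
\end{equation}
The zero-sum replicator field $\bX$ and its Jacobian $\bX'$ are given by
\begin{equation*}
\bs=\bS\bu,\qquad \bX(\bu)=\bu\circ\bs,\qquad \bX'(\bu)\,\by=\by\circ\bs+\bu\circ\bS\by.
\end{equation*}
We will often use $\one^T\bS=\mathbf{0}$, $\one\cdot\bX=0$, $\one^T\bX'=\mathbf{0}$ and $\bX'(\bu)\bu=2\bX$. Adding consecutive rows of $\bS$ gives
\begin{equation}
s_i+s_{i+1}=u_i-u_{i+1}.
\label{eqn:Chain}
\end{equation}
It follows that $\bu^\star$ is the only interior zero of $\bX$. It also follows that $\bS$ has eigenvalue $-\ii\tan(\pi m/N)$ on the vector with entries $e^{2\pi\ii mj/N}$.

\section{Higher Order Interactions in Odd Cyclic Games}\label{sec:HO}
The higher order fitness is $f_i=s_i+\sum_{j,k}B_{ijk}u_ju_k$, with $B_{ijk}=B_{ikj}$. Let $\alpha,\beta>0$ and set
\begin{equation*}
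b=\beta-\alpha,\qquad \xi=1+\alpha+\beta,\qquad\text{so that}\quad \xi>|b|.
\end{equation*}
With the choices $\gamma=2\beta$ and $\delta=2\alpha$ made in \cite{GFW24}, the tensor is
\begin{equation}
B_{ijk}=\begin{cases}
2\alpha & \text{if $i$ beats both $j$ and $k$,}\\
-2\beta & \text{if $i$ loses to both $j$ and $k$,}\\
\beta & \text{if $j=i$ and $i$ beats $k$,}\\
-\alpha & \text{if $j=i$ and $i$ loses to $k$,}\\
0 & \text{if $i=j=k$, or if $i,j,k$ form a cycle,}\\
\chi & \text{if $k$ beats $i$, $i$ beats $j$ and $k$ beats $j$.}
\end{cases}
\label{eqn:Tensor}
\end{equation}
The last line is the payoff to the middle player of a transitive triple. It occurs only for $N\geq5$ and is not listed in the definition in \cite{GFW24}. The five-strategy computations there correspond to $\chi=0$, which we treat in Section~\ref{sec:General}.

In the mean fitness, the monomials $u_i^2u_j$ cancel and cyclic triples contribute nothing. This leaves
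\begin{equation}
\bar f=2(\chi-2b)\sum_{\{i,j,k\}\ \text{transitive}}u_iu_ju_k.
\label{eqn:fbar}
\end{equation}
The decline found in \cite{GFW24} is therefore a consequence of taking $\chi=0$.

\begin{proposition}\label{prop:Structure}
For $N\geq5$, we have $\bar f\equiv0$ if and only if $\chi=2b$. With this value, and for every odd $N\geq3$,
\begin{equation}
\bF=\xi\,\bX-b\,\bX'\bX.
\label{eqn:Structure}
\end{equation}
\end{proposition}
\begin{proof}
The first claim follows from Eq.~\eqref{eqn:fbar}. When $\chi=2b$, we have
\begin{equation*}
B_{ijk}=\tfrac{\alpha+\beta}{2}(S_{ij}+S_{ik})-b\left[S_{ij}S_{ik}+\tfrac12S_{jk}(S_{ij}-S_{ik})\right],
\end{equation*}
because the bracket equals $1,1,-\tfrac12,-\tfrac12,0,-2$ in the six cases of Eq.~\eqref{eqn:Tensor}. Summing against $u_ju_k$ gives $f_i=\xi s_i-b\,[s_i^2+(\bS\bX)_i]$. Multiplying by $u_i$ gives Eq.~\eqref{eqn:Structure}.
\end{proof}

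We take $\chi=2b$ in Sections~\ref{sec:Exact} and~\ref{sec:Unique}. When $N=3$ there is no choice to make, and the model is exactly that of \cite{GFW24}. In that case $s_1=u_3-u_2$ and $(\bS\bX)_1=2u_2u_3-u_1(1-u_1)$, so
\begin{equation}
(\bX'\bX)_i=u_i\left(|\bu|^2-u_i\right)\qquad(N=3).
\label{eqn:Three}
\end{equation}
Comparing with Eq.~\eqref{eqn:Biased}, we see that pairwise biased RPS also has the form of Eq.~\eqref{eqn:Structure}, with $\xi=1+a/2$ and $b=-a/2$. Our arguments use only this form and $\xi>|b|$. The three-strategy results for Eq.~\eqref{eqn:Infinite} therefore hold equally for the model of \cite{GMD21} when $a>-1$.

\section{Exact Travelling Wave Solutions in One Dimension}\label{sec:Exact}
Suppose that $b>0$, and let a dot denote differentiation in $\tau=\sqrt{b/D}\,(x+ct)$. By Eq.~\eqref{eqn:Structure}, the wave equation becomes
\begin{equation}
\ddot\bU-\bX'\bX=\sigma\dot\bU-\sst\bX,\qquad
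\sigma=\frac{c}{\sqrt{bD}},\qquad \sst=\frac{\xi}{b}>1.
\label{eqn:Scaled}
\end{equation}
If $\dot\bU=\bX(\bU)$, then the left side vanishes by the chain rule. The right side vanishes as well when $\sigma=\sst$, that is, when $c$ equals
\begin{equation*}
c^\star=(1+\alpha+\beta)\sqrt{\frac{D}{\beta-\alpha}}.
\end{equation*}
Up to sign, this is the Hopf speed computed for $N=3$ in \cite{GFW24}.

\begin{theorem}\label{thm:Exact}
Let $N$ be odd and $\beta>\alpha$. Let $\bm\Phi$ be any non-constant solution of $\dot{\bm\Phi}=\bX(\bm\Phi)$ in $\Delta$. Then
\begin{equation}
\bu(x,t)=\bm\Phi\left(\sqrt{b/D}\,(x+c^\star t)\right)
\label{eqn:ExactWave}
\end{equation}
is a wave, and it is persistent if $\bm\Phi(0)$ is an interior point. For all $M_0>0$ and $\eta\in\mathbb{R}$, the pair
\begin{equation*}
\bu=\bm\Phi\left(\sqrt{b/D}\,\left[x+(c^\star+2D\eta)t\right]\right),\qquad M=M_0e^{\eta x+D\eta^2t}
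\end{equation*}
solves Eq.~\eqref{eqn:Finite}. The population never declines, and it is constant when $\eta=0$.
\end{theorem}
\begin{proof}
We have just verified Eq.~\eqref{eqn:ExactWave}. Since $\one\cdot\bs=0$, the product $\prod_i\Phi_i$ is conserved. It is a lower bound for each $\Phi_i$, which gives persistence. In Eq.~\eqref{eqn:Finite} we have $\bar f=0$, the given $M$ solves the heat equation, and the advection term is $2D\eta\,\partial_x\bu$.
\end{proof}

Exponential population profiles were used in the same way in \cite{GFW24}. Theorem~\ref{thm:Exact} gives a persistent wave through every interior point of $\Delta$ other than $\bu^\star$.

Periodic waves occur for every odd $N$. Indeed, the frequencies of $\bX$ at $\bu^\star$ are the distinct numbers $N^{-1}\tan(\pi m/N)$ with $1\leq m<N/2$, and the conserved product has a non-degenerate maximum there. Lyapunov's centre theorem then applies to the largest frequency. More generally, $\bX$ is Liouville integrable \cite{I87,B88,VS93}, so the profiles on its regular invariant tori are periodic or quasi-periodic.

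For $N=3$, the profiles can be written down. The non-constant interior orbits are the closed curves $\Phi_1\Phi_2\Phi_3=p$ with $0<p<\frac1{27}$. The function $h=\Phi_2\Phi_3>p$ satisfies $\dot h=h(\Phi_2-\Phi_3)$, and $\Phi_2+\Phi_3=1-p/h$. Hence
\begin{equation*}
\dot h^2=(h-p)^2-4h^3.
\end{equation*}
The signs of this cubic at $0$, $p$ and $3p$ show that its roots satisfy $0<h_1<p<h_2<3p<h_3$. Up to translation, we obtain
\begin{equation}
h=h_3-(h_3-h_2)\,\mathrm{sn}^2\!\left(\sqrt{h_3-h_1}\;\tau\right),\qquad
\bm\Phi=\left\langle\frac ph,\ \frac{h-p+\dot h}{2h},\ \frac{h-p-\dot h}{2h}\right\rangle,
\label{eqn:Elliptic}
\end{equation}
where the Jacobi function has squared modulus $(h_3-h_2)/(h_3-h_1)$. In Appendix~\ref{app:Period} we show that the wavelength (the least period in $x$) is
\begin{equation}
L(p)=L^\star\sum_{l=0}^\infty\frac{(3l)!}{(l!)^3}\left(\frac1{27}-p\right)^l,\qquad
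L^\star=2\pi\sqrt{\frac{3D}{\beta-\alpha}}.
\label{eqn:Wavelength}
\end{equation}
The coefficients are positive, and by Stirling's formula the series diverges at $p=0$. As $p$ decreases from $\frac1{27}$ to $0$, the wavelength therefore increases strictly from $L^\star$ to $\infty$.

\section{Classification of Travelling Wave Solutions}\label{sec:Unique}
The exact waves fill a manifold of half the dimension of the phase space of Eq.~\eqref{eqn:Wave}, at one value of $c$. We now rule out other waves, with no assumption of small amplitude, symmetry or periodicity.

\begin{theorem}\label{thm:Unique}
Let $N$ be odd.
\begin{enumerate}
\item[(i)] If $\beta\leq\alpha$, there is no persistent wave.
\item[(ii)] If $\beta>\alpha$, every wave of speed $c^\star$ is given by Eq.~\eqref{eqn:ExactWave}.
\item[(iii)] Let $\beta>\alpha$. If $N=3$, or if $\xi/b>\max\{3,\sqrt{2N-4}\}$, then every persistent wave has speed $\pm c^\star$.
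\end{enumerate}
\end{theorem}

The proof uses two lemmas, which are proved in Appendices~\ref{app:Inequality} and~\ref{app:Slow}.

\begin{lemma}\label{lem:Inequality}
Let $\bu\in\Delta$ and $\bq\in\mathbb{R}^N$ satisfy $\bu\cdot\bq=0$ and $q_i\geq-\frac13$ for all $i$. Put $g_i=q_i/(1+2q_i)$ and $\Theta=\max\{1,\sqrt{(N-2)/2}\}$. Then $\bg\cdot\bS(\bu\circ\bq)\leq\Theta\,\bq\cdot\bg$.
\end{lemma}

\begin{lemma}\label{lem:Slow}
If $N=3$ and $\beta>\alpha$, every persistent wave with $\sigma\geq0$ has $2\sigma+\sst>3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Unique}]
(i) Let $H=\sum_i\log U_i$. Divide the $i$th component of Eq.~\eqref{eqn:Wave} by $U_i$ and sum. Since $\sum_if_i=-b|\bs|^2$, we obtain
\begin{equation*}
(cH-DH')'=D\sum_i(U_i'/U_i)^2-b|\bs|^2\geq0.
\end{equation*}
This vanishes identically only at an interior zero of $\bF$ with $b\,\bs=\mathbf{0}$. By Eq.~\eqref{eqn:Structure}, such a point is $\bu^\star$. Lemma~\ref{lem:LaSalle} now applies.

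(ii) Along a wave, define the matrix $\bG(\tau)$ by
\begin{equation*}
\bG\by=\bX'(\bU)\by+(\one\cdot\by)\bU-\by.
\end{equation*}
Its off-diagonal entries are $U_i(1+S_{ij})\geq0$ and its columns sum to zero, so it generates a Markov chain. Write the solutions of $\dot\by=-\bG\by$ as $\by(\tau)=\bm\Pi(\tau,\tau')\by(\tau')$. For $\tau\leq\tau'$, the matrix $\bm\Pi(\tau,\tau')$ is then non-negative with unit column sums.

Let $\kappa>0$ and let $\mathbf{e}(\tau)$ be bounded and continuous. By variation of constants, every bounded solution of $\dot\by=\kappa\by-\bG\by-\mathbf{e}$ satisfies
\begin{equation}
\by(\tau)=\int_\tau^\infty e^{-\kappa(\tau'-\tau)}\,\bm\Pi(\tau,\tau')\,\mathbf{e}(\tau')\,d\tau'.
\label{eqn:Markov}
\end{equation}

Now put $\bR=\dot\bU-\bX(\bU)$ and $\varepsilon=\sigma-\sst$. Then $\bR$ is bounded, $\one\cdot\bR=0$, and Eq.~\eqref{eqn:Scaled} reads
\begin{equation}
\dot\bR=(\sigma-\bX')\bR+\varepsilon\bX.
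\label{eqn:Defect}
\end{equation}
If $\varepsilon=0$, this is $\dot\bR=(\sst-1)\bR-\bG\bR$. Since $\sst>1$, Eq.~\eqref{eqn:Markov} gives $\bR\equiv\mathbf{0}$, as required.

(iii) After a reflection, we may assume $\sigma\geq0$. Suppose that a persistent wave has $\varepsilon\neq0$. We have
\begin{equation}
2\sigma+\sst>3\qquad\text{and}\qquad\sigma+\sst>2\Theta.
\label{eqn:Range}
\end{equation}
For $N\geq5$, both inequalities follow from the hypothesis. For $N=3$, the first is Lemma~\ref{lem:Slow}, and adding $\sst>1$ to it gives the second.

Put $\bQ=-\bR/\varepsilon$, so that
\begin{equation}
\dot\bU=\bX-\varepsilon\bQ,\qquad\dot\bQ=(\sigma-\bX')\bQ-\bX.
\label{eqn:UQ}
\end{equation}
We first bound $\bQ$ from below. Let $\bW=\bU+3\bQ$. Using $\bX'\bU=2\bX$ and $\one\cdot\bW=1$, we find
\begin{equation*}
\dot\bW=\frac{2\sigma+\sst}{3}(\bW-\bU)-\bX'\bW=\kappa\bW-\bG\bW-\kappa\bU,\qquad\kappa=\frac{2\sigma+\sst}{3}-1>0.
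\end{equation*}
By Eq.~\eqref{eqn:Markov}, $\bW$ is non-negative. Thus $q_i=Q_i/U_i$ satisfies $q_i\geq-\frac13$ along the wave, and hence on $\Omega$.

Next let $\bV=\bU+2\bQ$, so that $V_i\geq U_i/3$. By Eq.~\eqref{eqn:UQ},
\begin{equation*}
\dot\bV=(\sigma+\sst)\bQ-\bV\circ\bs-2\,\bU\circ\bS\bQ.
\end{equation*}
With $g_i=q_i/(1+2q_i)$, we have $Q_i/V_i=g_i$ and $U_i/V_i=1-2g_i$. Since $\one^T\bS=\mathbf{0}$, it follows that
\begin{equation*}
\frac{d}{d\tau}\sum_i\log V_i=(\sigma+\sst)\sum_ig_i+4\,\bg\cdot\bS\bQ,\qquad
\frac{d}{d\tau}\sum_i\log U_i=-\varepsilon\sum_iq_i.
\end{equation*}
By persistence, the function
\begin{equation*}
\mathcal{L}=-\sum_i\log V_i-\frac{\sigma+\sst}{\varepsilon}\sum_i\log U_i
\end{equation*}
is continuous on $\Omega$. Note that $q_i-g_i=2q_ig_i$ and $\bU\cdot\bq=\one\cdot\bQ=0$. Lemma~\ref{lem:Inequality} then gives
\begin{equation*}
\dot{\mathcal{L}}=2(\sigma+\sst)\,\bq\cdot\bg-4\,\bg\cdot\bS\bQ\geq2(\sigma+\sst-2\Theta)\sum_i\frac{q_i^2}{1+2q_i}.
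\end{equation*}
By Eq.~\eqref{eqn:Range}, $\mathcal{L}$ is non-decreasing, and it is constant only along solutions with $\bQ\equiv\mathbf{0}$. For these, Eq.~\eqref{eqn:UQ} forces $\bX\equiv\mathbf{0}$, so the solution is $\bu^\star$. Lemma~\ref{lem:LaSalle} shows that the wave is constant, a contradiction.
\end{proof}

For three strategies, this settles the periodic problem for all parameter values.

\begin{corollary}\label{cor:RPS}
Let $N=3$ and $\alpha,\beta,D>0$. A periodic wave of wavelength $L$ exists if and only if $\beta>\alpha$ and $L>L^\star$. It is unique up to translation and reflection, has speed $\pm c^\star$, and is given by Eq.~\eqref{eqn:Elliptic}. Up to the same symmetries, a ring of length $L$ carries exactly $\lceil L/L^\star\rceil-1$ waves when $\beta>\alpha$.
\end{corollary}
\begin{proof}
A periodic wave that is not persistent has a component that vanishes identically, say $U_3$. Then $F_2=U_1U_2[\xi+b(U_2-U_1)]$, and the bracket is positive. By Eq.~\eqref{eqn:Wave}, $F_2$ has mean zero. Hence $U_1U_2\equiv0$ and $\bU$ is constant, which is impossible.

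All periodic waves are therefore persistent, and the claims follow from Theorems~\ref{thm:Exact} and~\ref{thm:Unique} and the monotonicity of $L(p)$. On a ring, we count the integers $j\geq1$ with $L/j>L^\star$.
\end{proof}

This corrects one point in \cite{GFW24}, where a negative first Lyapunov coefficient and an attracting limit cycle are reported. At $c=\pm c^\star$, the closed orbits of Eq.~\eqref{eqn:Elliptic} fill a surface through the fixed point. All Lyapunov coefficients therefore vanish, and no periodic wave is an isolated orbit of Eq.~\eqref{eqn:Wave}. The likely cause of the discrepancy is that the standard formula requires eigenvectors with $\langle\mathbf{p},\mathbf{q}\rangle=1$, whereas the appendix of \cite{GFW24} scales both to unit length. The conclusion that waves exist is unaffected.

The examples in \cite{GFW24} use $\alpha=1$, $\beta=\frac32$ and a ring of length $2\pi$. For $D=\frac1{10}$, this ring carries exactly one wave, with speed $7/(2\sqrt5)$. For $D=\frac16$, we have $L^\star=2\pi$, so the ring is exactly critical and carries none. At these payoffs $\xi/b=7$, and Theorem~\ref{thm:Unique}(iii) covers every odd $N\leq25$.

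\section{Generalisation}\label{sec:General}
For $N\geq5$, Eq.~\eqref{eqn:Structure} fails for the pairwise game $\mathbf{A}_N$ and for the tensor with $\chi=0$. These are the settings of the two conjectures in \cite{GFW24}. We treat them by an argument that needs only cyclic symmetry.

Let $N\geq3$ have either parity, and assume that $f_l(\bu)=f_0(u_l,u_{l+1},\dots,u_{l+N-1})$ for all $l$. Then $\bF(\bu^\star)=\mathbf{0}$. On the tangent space of $\Delta$, the Jacobian at $\bu^\star$ has eigenvalues
\begin{equation*}
\lambda_m=\frac1N\sum_{r=0}^{N-1}\frac{\partial f_0}{\partial u_r}(\bu^\star)\,e^{2\pi\ii mr/N},\qquad m\not\equiv0\pmod N.
\end{equation*}
That an unstable complex eigenvalue produces small wave trains goes back to Kopell and Howard \cite{KH73}. To continue them globally, we use the Rabinowitz alternative for circle actions \cite{GM93,BKS06} in the following form.

\begin{quote}
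Let the circle act orthogonally on a real Hilbert space $E$ that is the orthogonal sum of planes $E_j\cong\mathbb{C}$, for distinct $j\geq1$, with $\theta$ acting on $E_j$ as $e^{\ii j\theta}$. Let $K:E\times\mathbb{R}^2\to E$ be $C^1$, completely continuous and equivariant, with $K(0,\cdot)=0$. Suppose that $I-\partial_\psi K(0,\zeta)$ acts on $E_j$ as multiplication by $\Lambda_j(\zeta)$. Call $(0,\zeta)$ singular if some $\Lambda_j(\zeta)=0$, and suppose that the singular points are isolated. Let $\mathcal{S}$ consist of the singular points and the solutions of $\psi=K(\psi,\zeta)$ with $\psi\neq0$. If a connected component of $\mathcal{S}$ is compact, then for each $j$ the winding numbers of $\Lambda_j$ about its singular points sum to zero.
\end{quote}

\begin{theorem}\label{thm:Global}
Suppose that $\mu=\mathrm{Re}\,\lambda_m>0$, and let $L_m=2\pi\sqrt{D/\mu}$. For every $L>L_m$ outside a discrete set, Eq.~\eqref{eqn:Infinite} has a persistent $L$-periodic wave. There are no exceptional $L$ if $\lambda_1,\dots,\lambda_{N-1}$ have equal real parts. Moreover, there is a sequence of persistent periodic waves whose speeds converge to $\sqrt{D/\mu}\;\mathrm{Im}\,\lambda_m$.
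\end{theorem}
\begin{proof}
Let $E$ be the subspace of $H^1(\mathbb{R}/2\pi\mathbb{Z})$ on which $\sum_{l=0}^{N-1}\psi(\theta+2\pi lm/N)=0$. It consists of the Fourier modes $j$ with $N\nmid jm$. For $\psi\in E$, set
\begin{equation*}
U_l(\theta)=\frac1N+\psi\left(\theta+\frac{2\pi lm}{N}\right).
\end{equation*}
Then $\sum_lU_l=1$, so $\sum_lF_l(\bU)=0$. By cyclic symmetry, this says that $F_0(\bU)\in E$. The function $\bU(2\pi x/L+\omega t)$ solves Eq.~\eqref{eqn:Infinite} exactly when
\begin{equation}
\omega\psi'-d\,\psi''=F_0(\bU),\qquad d=D(2\pi/L)^2.
\label{eqn:Scalar}
\end{equation}

Take $\zeta=(\omega,\log d)$ and $K=(\omega\partial_\theta-d\,\partial_\theta^2)^{-1}F_0(\bU)$. This map is smooth and equivariant under translation. It is completely continuous because the inverse gains two derivatives. We have
\begin{equation*}
\Lambda_j=1-\frac{\lambda_{jm}}{dj^2+\ii j\omega},
\end{equation*}
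so only finitely many singular points have $d$ above any given positive number. The function $\Lambda_1$ has exactly one zero, at $d+\ii\omega=\lambda_m$, with winding number $\pm1$. The component $\mathcal{C}$ of $\mathcal{S}$ through this point is therefore not compact. In particular, it contains non-zero solutions converging to this point.

The condition $\min U_0>0$ is open on $\mathcal{C}$. It is also closed, since a non-negative solution $U_0$ with a zero vanishes identically, whereas its mean is $1/N$. Thus every solution on $\mathcal{C}$ takes values in the interior of $\Delta$. This proves the last claim of the theorem.

Since $F_0$ is Lipschitz on $\Delta$ and vanishes at $\bu^\star$, there is a constant $C$ such that, on $\mathcal{C}$,
\begin{equation*}
\omega^2\|\psi'\|_2^2+d^2\|\psi''\|_2^2=\|F_0(\bU)\|_2^2\leq C^2\|\psi\|_2^2\leq2\pi C^2.
\end{equation*}
For $\psi\neq0$, Wirtinger's inequality gives $\omega^2+d^2\leq C^2$. If $d$ were bounded away from zero on $\mathcal{C}$, then $\psi$ would be bounded in $H^2$, and the closed set $\mathcal{C}$ would be compact. Hence $d$ takes every value in $(0,\mu)$ on $\mathcal{C}$. This gives a wave for every $L>L_m$, except possibly at the discrete set of lengths that correspond to singular points.

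Finally, suppose that all the real parts equal $\mu$. At a singular point, $dj^2=\mu$ determines $j$, so the kernel is a single plane $E_j$. As in the proof of Hopf's theorem, Lyapunov-Schmidt reduction turns Eq.~\eqref{eqn:Scalar} into $w\,\Gamma(|w|^2,\omega,d)=0$ with $w\in\mathbb{C}$, where $\Gamma(0,\omega,d)=dj^2+\ii j\omega-\lambda_{jm}$. By the implicit function theorem, the nearby non-zero solutions form one punctured disc. A punctured disc is connected, so $\mathcal{C}$ stays connected when its singular points are deleted. No value of $d$ in $(0,\mu)$ is then missed.
\end{proof}

We now return to odd $N$. We read the diffusion term in Conjecture 1 of \cite{GFW24} as the intended second derivative.

\begin{corollary}\label{cor:Conjectures}
Conjectures 1 and 2 of \cite{GFW24} hold. For every odd $N\geq3$, there are persistent periodic waves of non-zero speed in
\begin{enumerate}
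\item[(a)] the pairwise game $\mathbf{A}_N$ with $-2<a<0$, and
\item[(b)] the higher order game with $\chi=0$ and $\beta>\alpha$.
\end{enumerate}
Moreover, a persistent $L$-periodic wave exists for every
\begin{equation*}
L>2\pi\sqrt{\frac{2ND}{|a|}}\quad\text{in case (a)},\qquad
L>2\pi N\sqrt{\frac{D}{(2N-3)b}}\quad\text{in case (b)}.
\end{equation*}
All these waves have non-zero speed if $a>-1$ in case (a), or if $\xi>3b$ in case (b).
\end{corollary}
\begin{proof}
The strategies that $i$ beats have total frequency $(1-u_i+s_i)/2$, and those that beat $i$ have total frequency $(1-u_i-s_i)/2$. Substituting these into the fitness gives
\begin{align*}
\text{(a)}\quad&f_i=\left(1+\tfrac a2\right)s_i+\tfrac a2(1-u_i),&
\lambda_m&=-\frac{a}{2N}-\ii\,\frac{2+a}{2N}\tan\frac{\pi m}{N},\\
\text{(b)}\quad&f_i=\xi s_i-\tfrac b2\left(s_i^2+1-4u_i+3u_i^2\right),&
\lambda_m&=\frac{(2N-3)b}{N^2}-\ii\,\frac{\xi}{N}\tan\frac{\pi m}{N}.
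\end{align*}
In both cases, the real parts are positive and independent of $m$, and the imaginary parts are non-zero. Theorem~\ref{thm:Global} gives everything but the last sentence.

For that, we use the dressing chain variables $y_i=u_i+s_i$ \cite{VS93}. By Eq.~\eqref{eqn:Chain}, $y_{i+1}=u_i-s_i$. If $y_i<0$, then $y_{i+1}\geq|y_i|$. Together with H\"older's inequality, this gives
\begin{equation*}
4(\bs+\bu)\cdot\bX=\sum_iy_i(y_i^2-y_{i+1}^2)\geq\sum_i|y_i|(y_i^2-y_{i+1}^2)\geq0.
\end{equation*}
Also, $8\sum_iu_is_i(u_i^2+s_i^2)=\sum_i(y_i^4-y_{i+1}^4)=0$. Since $\bs\cdot\bF=\sum_iX_if_i$ and $|s_i|\leq1$, we obtain
\begin{align*}
\text{(a)}\quad&\bs\cdot\bF=\left(1+\tfrac a2\right)\bs\cdot\bX-\tfrac a2\,\bu\cdot\bX\geq(1+a)\sum_iu_is_i^2,\\
\text{(b)}\quad&\bs\cdot\bF=\xi\,\bs\cdot\bX+2b\,\bu\cdot\bX+b\sum_iu_is_i^3\geq(\xi-3b)\sum_iu_is_i^2.
\end{align*}
By skew-symmetry, $\bs\cdot\bU''=(\bs\cdot\bU')'$. Multiplying Eq.~\eqref{eqn:Wave} by $\bs$ and integrating over a period gives $c\int\bs\cdot\bU'=\int\bs\cdot\bF>0$. Hence $c\neq0$.
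\end{proof}

Theorem~\ref{thm:Global} also applies to the biased Volterra lattice, where $f_i=(1+a)u_{i-1}-u_{i+1}$ with $a>-1$. Here
\begin{equation*}
N\lambda_m=a\cos\frac{2\pi m}{N}-\ii(2+a)\sin\frac{2\pi m}{N}.
\end{equation*}
For any $N\geq5$, take $m=1$ if $a>0$ and $m=\lfloor(N-1)/2\rfloor$ if $a<0$. Then $\lambda_m$ has positive real part and non-zero imaginary part, so there are persistent periodic waves of non-zero speed. Together with the case $N=3$ above, this proves the existence of the waves predicted in Conjecture 1 of \cite{VG26}. We make no claim that they are limit cycles.

\section{Conclusions and Future Directions}\label{sec:Conclusion}
When higher order interactions conserve the population, the reaction term of an odd cyclic game is a linear combination of the velocity and the acceleration of the zero-sum replicator. This gave exact waves in constant populations for every odd $N$, and a complete list of the periodic waves for $N=3$. Cyclic symmetry alone was enough to prove the two conjectures of \cite{GFW24}.

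Three questions remain open. First, for $N\geq5$ we do not know whether the parameter restriction in Theorem~\ref{thm:Unique}(iii) is needed. Second, Theorem~\ref{thm:Global} does not assert that $L$ is the least period, or that the wave is unique. Third, we have not studied stability under the partial differential equation. Small wave trains of this kind inherit the instability of the fixed point \cite{KH73}, while the simulations in \cite{GFW24} suggest that larger ones attract some initial data. The explicit profiles in Eq.~\eqref{eqn:Elliptic} should help to determine which waves are stable.

\appendix

\section{Computing the Wavelength}\label{app:Period}
The series in Eq.~\eqref{eqn:Wavelength} is the classical hypergeometric period ${}_2F_1(\frac13,\frac23;1;1-27p)$. We include a derivation for completeness.

In the coordinates $(u_1,u_2)$, the field $\bX$ is Hamiltonian with Hamiltonian $P=u_1u_2u_3$. Put $y=\frac1{27}-p$. The period $T$ of the orbit $P=p$ is then the derivative in $y$ of the area it encloses. Write $u_j=\frac13[1+2r\cos(\theta-2\pi j/3)]$. The area element is $\frac{2\sqrt3}{9}r\,dr\,d\theta$, and the orbit is
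\begin{equation*}
9y=r^2\left(1-\tfrac23r\cos3\theta\right).
\end{equation*}
For small $y$, Lagrange inversion expands $r^2$ in powers of $\sqrt{9y}$. The odd powers carry odd powers of $\cos3\theta$ and have mean zero in $\theta$. The coefficient of $(9y)^{l+1}$ is $\frac1{l+1}\binom{3l}{l}(\frac23\cos3\theta)^{2l}$, which has mean $\frac{9^{-l}}{l+1}\binom{3l}{l}\binom{2l}{l}$. Hence
\begin{equation*}
\text{Area}=2\pi\sqrt3\sum_{l\geq0}\frac{(3l)!}{(l!)^3}\frac{y^{l+1}}{l+1},\qquad
T=2\pi\sqrt3\sum_{l\geq0}\frac{(3l)!}{(l!)^3}\,y^l.
\end{equation*}
Both sides of the last identity are analytic for $0<y<\frac1{27}$, so it holds on that whole interval. Finally, $L=T\sqrt{D/b}$.

\section{Proof of Lemma~\ref{lem:Inequality}}\label{app:Inequality}
Fix $\bq$ and write $\bQ=\bu\circ\bq$. The quantity
\begin{equation*}
Z=\sum_i\left[\Theta q_ig_i-g_i(\bS\bQ)_i\right]
\end{equation*}
is affine in $\bu$. It is therefore enough to prove $Z\geq0$ at the vertices of the polytope $\{\bu\in\Delta:\bu\cdot\bq=0\}$. A vertex has at most two non-zero coordinates. If $\bQ=\mathbf{0}$, the claim is clear. Otherwise $Q_j=\nu>0$ and $Q_k=-\nu$ for some $j,k$, and the other entries of $\bQ$ vanish.

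Put $v=u_j$ and $w=v+2\nu=v(1+2q_j)$. Then $1-w=(1-v)(1+2q_k)>0$, and
\begin{equation*}
q_j=\frac\nu v,\qquad g_j=\frac\nu w,\qquad q_k=-\frac{\nu}{1-v},\qquad g_k=-\frac{\nu}{1-w}.
\end{equation*}
We have $(\bS\bQ)_j=(\bS\bQ)_k=-\nu S_{jk}$ and $\Theta\geq1$. The terms $j$ and $k$ therefore contribute at least $\Theta\nu^2Y$ to $Z$, where
\begin{equation*}
Y=\frac1{vw}+\frac1{(1-v)(1-w)}-\left|\frac1w-\frac1{1-w}\right|.
\end{equation*}
This is invariant under $(v,w)\mapsto(1-v,1-w)$, so in bounding it on $(0,1)^2$ we may assume $w\leq\frac12$. With $r=(1-v)/v$, the Cauchy-Schwarz inequality gives
\begin{equation*}
Y=\frac rw+\frac{2+1/r}{1-w}\geq\left(\sqrt r+\sqrt{2+1/r}\right)^2=r+\frac1r+2+2\sqrt{2r+1}\geq6.
\end{equation*}
For each of the other $N-2$ indices, $|(\bS\bQ)_i|\leq2\nu$ and $1+2q_i\geq\frac13$. Its term in $Z$ is at least
\begin{equation*}
\frac{\Theta q_i^2-2\nu|q_i|}{1+2q_i}\geq-\frac{3\nu^2}{\Theta}.
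\end{equation*}
Thus $Z\geq\nu^2[6\Theta-3(N-2)/\Theta]\geq0$.

\section{Proof of Lemma~\ref{lem:Slow}}\label{app:Slow}
Let $N=3$, $P=u_1u_2u_3$ and $e=u_1u_2+u_2u_3+u_3u_1$. On $\Delta$, we have
\begin{equation*}
|\bu|^2=1-2e,\qquad\sum_iu_i^3=1-3e+3P,\qquad|\bX|^2=2e^2-6P,\qquad\bs\cdot\bX=e-9P.
\end{equation*}
Together with Eq.~\eqref{eqn:Three}, these give
\begin{equation*}
\bX'\bX=\nabla\Big(\tfrac14|\bu|^4-\tfrac13\sum_iu_i^3\Big),\qquad
\bs\cdot\bX'\bX=-\bu\cdot\bX,\qquad
\bu\cdot\bX'\bX=2|\bX|^2-\bs\cdot\bX.
\end{equation*}

Write $\simeq$ for equality along solutions of Eq.~\eqref{eqn:Scaled}, up to the $\tau$-derivative of a polynomial in $(\bU,\dot\bU)$. Skew-symmetry gives $\bs\cdot\ddot\bU\simeq0$. Since $\bS(\bu\circ\bu)=\bs-\bX$, the derivative of $\bU\cdot\bX$ is $(3\bX-\bs)\cdot\dot\bU$. Hence $\bs\cdot\dot\bU\simeq3\bX\cdot\dot\bU$.

Put $\rho=\sigma/\sst\geq0$. Taking the inner product of Eq.~\eqref{eqn:Scaled} with $\dot\bU$, $\bs$ and $\bU$ in turn yields
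\begin{align*}
\bX\cdot\dot\bU&\simeq\rho|\dot\bU|^2,\\
3\sigma\,\bX\cdot\dot\bU&\simeq\sst\,\bs\cdot\bX+\bU\cdot\bX,\\
|\dot\bU|^2+2|\bX|^2&\simeq\bs\cdot\bX+\sst\,\bU\cdot\bX.
\end{align*}
The first relation implies $|\bX|^2\simeq|\bX-\rho\dot\bU|^2+\rho^2|\dot\bU|^2$. Subtracting the second relation from the third, we find a polynomial $\mathcal{L}$ with
\begin{equation*}
\dot{\mathcal{L}}=(1+2\rho^2-3\sigma\rho)|\dot\bU|^2+2|\bX-\rho\dot\bU|^2+(\sst-1)(\bs-\bU)\cdot\bX.
\end{equation*}

Suppose that $2\sigma+\sst\leq3$. Multiplying by $\rho$ gives $\sigma(1+2\rho)\leq3\rho$. By the inequality of arithmetic and geometric means, $(1+2\rho)(1+2\rho^2)\geq9\rho^2$. Therefore $3\sigma\rho\leq1+2\rho^2$, and the first term of $\dot{\mathcal{L}}$ is non-negative. The same inequality of means gives
\begin{equation*}
(\bs-\bu)\cdot\bX=2\left(u_1^2u_2+u_2^2u_3+u_3^2u_1-3P\right)\geq0,
\end{equation*}
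with equality in the interior of $\Delta$ only at $\bu^\star$. Since $\sst>1$, Lemma~\ref{lem:LaSalle} excludes a persistent wave.

\end{document}
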